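# A short proof of Miller's decidability theorem for generic quasianalytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. J. Miller proved that the expansion of the real field by a generic family of restricted quasianalytic functions is decidable exactly when the family is computable. He also proved that generic computable families are effectively dense. His proof rests on an effective resolution of singularities. We prove both theorems from textbook facts, without resolution of singularities and without any model completeness or o-minimality theorem beyond Tarski's. The proof gives an explicit complete axiomatization, and it also applies to smooth families that are not quasianalytic.

## 1. Introduction

### Definitions and Miller's theorems

Fix a computable index set $\Sigma$ and boxes $B_\sigma=\prod_j[-\rho_j(\sigma),\rho_j(\sigma)]$, whose dimensions and positive rational radii are computable from $\sigma\in\Sigma$. A *family* $S$ consists of $C^\infty$ functions $S_\sigma:B_\sigma\to\mathbb R$. Let $\mathbb R_S$ be the real ordered field expanded by these functions, extended by zero.

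The family is *computable* if some algorithm, given $\sigma$, $\alpha$, a compact rational box $B\subseteq B_\sigma$ and an open rational interval $I$, halts exactly when $\partial^\alpha S_\sigma(B)\subseteq I$. Miller says that $S$ is computably $C^\infty$, or that its approximation oracle is decidable. Equivalently, uniformly in $\sigma$ and $\alpha$, one can bound $|\partial^\alpha S_\sigma|$ and approximate its values at rational points.

An *evaluation* is a triple $(\sigma,\alpha,a)$ with $a\in B_\sigma$. Its *site* is $(\sigma,a)$ and its *value* is $\partial^\alpha S_\sigma(a)$. For a finite set $X$ of evaluations, $F(X)$ denotes the field generated over $F$ by the coordinates of their points and by their values. We write $\operatorname{td}$ for transcendence degree over $\mathbb Q$.

A *pattern* in the variables $u=(u_1,\dots,u_m)$ is a list $(\sigma_i,\alpha_i,u^i)$, $1\le i\le n$. The $j$-th entry of the tuple $u^i$ is a variable or an endpoint $\pm\rho_j(\sigma_i)$, and every variable occurs somewhere. We denote the pattern by its associated map
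$$\Phi(u)=\big(u,\ \partial^{\alpha_1}S_{\sigma_1}(u^1),\dots,\partial^{\alpha_n}S_{\sigma_n}(u^n)\big).$$
Its *domain* $U$ is the set of $u$ for which all variable entries lie strictly between their endpoints and the $n$ evaluations are distinct. This set is bounded, open and semialgebraic over $\mathbb Q$. Every finite set $X$ of evaluations is given by some pattern at some $u\in U$, and then $\mathbb Q(X)=\mathbb Q(\Phi(u))$.

The family is *generic* if $\operatorname{td}\mathbb Q(x,\Phi(u))=n$ whenever $(x,u)\in\mathbb R^p\times U$ is a nonsingular solution of $p+m$ equations $g_i(x,\Phi(u))=0$, where the $g_i$ are rational polynomials. This is the definition in [M1]. There the tuples $u^i$ have disjoint variables, which one arranges by adding variables and linear equations.

Let $\mathcal C$ be a quasianalytic IF-system [M2]. This is a system of rings of smooth functions on boxes, with injective Taylor maps, closed under composition, division by variables (hence differentiation) and implicit functions.

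**Theorem A** ([M1, Theorem 1]). *If $S$ is a generic family in $\mathcal C$, then $\operatorname{Th}(\mathbb R_S)$ is decidable if and only if $S$ is computable.*

**Theorem B** ([M1, Theorem 2]). *Suppose that $\mathcal C$ contains every function that extends to an analytic, computably $C^\infty$ function near its box. Given a computable family $S$ in $\mathcal C$ and a computable positive rational function $\varepsilon(\sigma,\alpha)$, one can effectively find a generic computable family $S'$ in $\mathcal C$ such that $|\partial^\alpha S'_\sigma-\partial^\alpha S_\sigma|<\varepsilon(\sigma,\alpha)$ on $B_\sigma$ for all $\sigma,\alpha$.*

### Previous work and what is new

The only earlier proofs I know are Miller's. For Theorem A, the companion paper [M2] develops an effective local resolution of singularities and an effective version of the model completeness construction of Rolin, Speissegger and Wilkie [RSW]. This reduces decidability to a "precision oracle", which [M1] decides using primary decomposition. For Theorem B, [M1] finds all nonsingular zeros and tracks them through a double sequence of perturbations.

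Among related results, Jones and Servi [JS] proved decidability for generic power functions with computable exponent. Grigoriev [G] and Le Gal [L] proved o-minimality for generic smooth functions.

We replace Miller's machinery by a direct argument based on the Schanuel-type condition
$$\operatorname{td}\mathbb Q(X)\ge \#X\quad\text{for every finite set $X$ of evaluations.}\tag{Sch}$$
For families in $\mathcal C$ this is equivalent to genericity (§2). In §3 we list elementary axioms $T_S$, true in the reals and computably enumerable when $S$ is computable. The new result, which implies Theorem A, is the following.

**Theorem C.** *If a $C^\infty$ family $S$ satisfies (Sch), then $T_S$ is complete.*

The main idea is Lemma 2: the quantity "transcendence degree minus number of evaluations" does not increase under a suitable reduction modulo infinitesimals, even when points collide. This transfers (Sch) to every model of $T_S$, and it controls the limit points of existentially definable sets. Theorem B becomes a short effective Baire category argument in which no zeros are tracked. We neither use nor reprove the results of [M2] on non-generic families.

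Several ingredients have precedents. Conditions like (Sch) appear in Zilber [Z] and Le Gal [L]. Grigoriev and Yakovenko [GY] use Newton interpolation to handle colliding points. Section 2 follows a desingularization argument of Wilkie [W]. Section 5 adapts Ax's use of Lie derivatives [A] and Kirby's treatment of closure through derivations [K]. Newton's method is used as by Macintyre and Wilkie [MW]. Berarducci and Gallinaro [BG] combine residue fields with Ax's theorem in their work on the restricted exponential.

### Standard facts

We use Tarski's theorem, semialgebraic dimension, saturated models, and the three facts below. We write $|x|$ for the maximum norm, $\|L\|$ for the corresponding operator norm, and $\langle\cdot\rangle$ for linear span. For a multi-index, $\alpha<r$ means that every entry is less than $r$.

**(D) Differentials** ([E, Ch. 16], [A]). Let $M$ be a field of characteristic $0$ and $\Omega=\Omega_{M/\mathbb Q}$. Linear forms on $\Omega$ correspond to derivations $D:M\to M$. Each $D$ induces an additive operator on $\Omega$ with $\mathcal L_D(x\,dy)=(Dx)\,dy+x\,d(Dy)$.

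For $z\in M^k$, let $I(z)$ be the ideal of rational polynomials vanishing at $z$. Then $\dim\langle dz\rangle=\operatorname{td}\mathbb Q(z)$, and the linear relations among the $dz_i$ are spanned by the gradients at $z$ of members of $I(z)$. Moreover, $I(z)$ contains $k-\operatorname{td}\mathbb Q(z)$ polynomials $g_i$ with independent gradients at $z$, such that each $w\in I(z)$ satisfies $sw\in(g_1,g_2,\dots)$ for some $s\notin I(z)$.

**(V) Abhyankar's inequality** ([EP, §3.4]). Let a finitely generated field $F$ carry a valuation trivial on $\mathbb Q$, with residue field $\bar F$ and value group $\Gamma$. Then $\operatorname{td}\bar F+\dim_{\mathbb Q}(\Gamma\otimes\mathbb Q)\le\operatorname{td}F$. In particular, if $\operatorname{td}\bar F\ge\operatorname{td}F$, the valuation is trivial.

**(H) Hermite interpolation.** In characteristic $0$, let $a_1,\dots,a_k$ be distinct points. The functionals $P\mapsto\partial^\alpha P(a_i)$, $\alpha<r$, are linearly independent on the polynomials of degree less than $kr$ in each variable. This follows from the one-variable case by taking tensor products.

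## 2. Genericity is a Schanuel inequality

This is the only place where quasianalyticity is used.

**Proposition 1.** *Every family satisfying (Sch) is generic. Every generic family in $\mathcal C$ satisfies (Sch).*

*Proof.* At a nonsingular solution, the $p+m$ polynomials $g_i$ have independent gradients at $(x,\Phi(u))\in\mathbb R^{p+m+n}$. By (D), this point has transcendence degree at most $n$. Condition (Sch) gives the opposite inequality.

Conversely, let $S$ be in $\mathcal C$ and suppose that $\operatorname{td}\mathbb Q(X)<\#X=n$. Represent $X$ by a pattern $\Phi$ at $u_0$, with one variable for each non-endpoint coordinate of each site. Let $R$ be the $\mathbb Q$-algebra of germs at $u_0$ generated by the variables and all the $\partial^\beta S_{\sigma_i}(u^i)$. It is closed under differentiation. Let $\mathfrak p\subset R$ be the ideal of germs vanishing at $u_0$.

Choose $g_1,\dots,g_c\in\mathfrak p$ with independent gradients at $u_0$, with $c$ maximal. We may assume that $\partial g/\partial(u_1,\dots,u_c)$ is invertible at $u_0$. Near $u_0$, the set $Z=\{g=0\}$ is then a manifold with coordinates $u_{c+1},\dots,u_m$. The vector fields
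$$D_jh=\det\frac{\partial(g_1,\dots,g_c,h)}{\partial(u_1,\dots,u_c,u_j)}\qquad(c<j\le m)$$
form a frame of its tangent bundle. Maximality of $c$ gives $D_j\mathfrak p\subseteq\mathfrak p$. So for every $h\in\mathfrak p$, the restriction $h|_Z$ has zero Taylor series at $u_0$. By the closure properties and quasianalyticity of $\mathcal C$, it vanishes near $u_0$.

Apply this to $w\circ\Phi$ for finitely many generators $w$ of $I(\Phi(u_0))$. We obtain $\operatorname{td}\mathbb Q(\Phi(u))<n$ for all $u\in Z$ near $u_0$. Choose such a $u$ with rational coordinates $u_j=q_j$ for $j>c$. It is a nonsingular solution of the system $g=0$, $u_j=q_j$.

Finally, enlarge the pattern by the missing derivatives that occur in $g$. Each adds one evaluation and raises the transcendence degree by at most one. The strict inequality persists, so $S$ is not generic. ∎

## 3. The axioms

Use the language of ordered rings with a symbol $f_{\sigma,\alpha}$ for each $\partial^\alpha S_\sigma$, extended by zero. From now on $\mathbb R$ denotes this expansion of $\mathbb R_S$. Evaluations and patterns make sense in any real closed field with such functions. Derivatives of expressions $g(x,\Phi(u))$ are understood formally, by the chain rule and $\partial_jf_{\sigma,\alpha}=f_{\sigma,\alpha+e_j}$.

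Fix integer bounds for all the $|\partial^\alpha S_\sigma|$, computably if $S$ is computable. Below, $C$ denotes an integer computed from finitely many of these bounds and from the parameters of the axiom. The theory $T_S$ consists of the following schemes.

**(T1)** The field is real closed, and $f_{\sigma,\alpha}=0$ outside $B_\sigma$.

**(T2) Approximation.** On $B_\sigma$ we have $|f_{\sigma,\alpha}(x)-f_{\sigma,\alpha}(y)|\le C|x-y|$. Also $f_{\sigma,\alpha}(q)\in I$ whenever $q\in B_\sigma$ is rational and $I$ is an open rational interval containing $\partial^\alpha S_\sigma(q)$.

**(T3) Interpolation.** Fix $\sigma$ and $k,r\ge1$. For all $a_1,\dots,a_k\in B_\sigma$ there is a polynomial $P(x)=\sum_{\beta<kr}c_\beta(x-a_1)^\beta/\beta!$ such that
$$\partial^\alpha P(a_i)=f_{\sigma,\alpha}(a_i)\quad(\alpha<r,\ i\le k),$$
$$|c_\beta-f_{\sigma,\beta}(a_1)|\le C\max_i|a_i-a_1|\quad(\beta<kr).$$

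**(T4) Newton's method.** Fix a pattern $\Phi$ and a tuple $g$ of rational polynomials, and put $G(x,u)=g(x,\Phi(u))$. Suppose that $x$, a matrix $L$ and a cube $Q=\{|u-u_0|\le r\}\subseteq U$ satisfy
$$\|\mathrm{Id}-\partial_uG(x,u)L\|<\tfrac12\ \text{ for all }u\in Q,\qquad 2\|L\|\,|G(x,u_0)|<r.$$
Then $G(x,\cdot)$ has a zero in $Q$.

**(T5) Connectedness.** A definable subset of the line with no boundary point in an open interval contains that interval or misses it.

**(T6) Compactness.** Let $Z$ be a definable set of pairs $(t',u)$ on which the tuple $u$ is bounded. If $t$ is in the closure of the first projection of $Z$, then $(t,b)$ is in the closure of $Z$ for some $b$.

These axioms hold in $\mathbb R$. Only (T3) and (T4) need comment.

For (T4), the map $w\mapsto w-G(x,u_0+Lw)$ is a contraction of the cube $|w|\le2|G(x,u_0)|$ into itself. Its fixed point gives the zero.

For (T3), let the nodes $z_{j,0},\dots,z_{j,kr-1}$ list the $j$-th coordinates of $a_1,\dots,a_k$, each repeated $r$ times. Take the tensor-product Newton interpolant
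$$P(x)=\sum_{\beta<kr}\Delta_\beta\prod_j\prod_{l<\beta_j}(x_j-z_{j,l}),$$
where $\Delta_\beta$ is the mixed divided difference of $S_\sigma$. It has the required derivatives at the $a_i$. Put $\delta=\max_i|a_i-a_1|$. By the Hermite–Genocchi formula, $\beta!\Delta_\beta$ is an average of values of $\partial^\beta S_\sigma$ at points within $\delta$ of $a_1$. It therefore equals $\partial^\beta S_\sigma(a_1)+O(\delta)$. When expanded in powers of $x-a_1$, the product differs from $(x-a_1)^\beta$ by a polynomial with coefficients $O(\delta)$. The implied constants are computable from $k$, $r$, $B_\sigma$ and the chosen bounds. This gives (T3).

If $S$ is computable, then $T_S$ is computably enumerable.

*In §§4–6 we assume that $S$ satisfies (Sch) and that $M$ is a model of $T_S$.*

## 4. Reduction modulo infinitesimals

Let $O$ be a convex subring of $M$, with residue map $\pi$. For a subfield $F\subseteq M$, write $\bar F=\pi(F\cap O)$. By (T2), each $f_{\sigma,\alpha}$ is bounded by an integer, and the rule
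$$f_{\sigma,\alpha}(\pi a)=\pi f_{\sigma,\alpha}(a)\qquad(a\in B_\sigma)$$
defines functions on the boxes of the residue field. So evaluations make sense there too.

If $O$ is the ring of finite elements, then $\pi$ is the standard part map $\operatorname{st}:O\to\mathbb R$. By (T2), the induced functions then agree with the $\partial^\alpha S_\sigma$.

**Lemma 2.** *Let $X$ be a finite set of evaluations in $M$, and let $F\supseteq\mathbb Q(X)$ be a finitely generated subfield. There is a finite set $Y$ of evaluations in the residue field, whose sites are residues of sites of $X$, such that*
$$\operatorname{td}\bar F(Y)-\#Y\le\operatorname{td}\bar F-\#X.$$

*Proof.* We need $\bar F(Y)$ to have transcendence degree at most $\#Y-\#X$ over $\bar F$. Partition $X$ according to the residue site $(\sigma,\pi a)$. The sets $Y$ for different parts will be disjoint, and the bounds add. So assume that there is a single part, with distinct points $a_1,\dots,a_k$ and multi-indices $\alpha<r$. Put
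$$Y=\{(\sigma,\beta,\pi a_1):\beta<kr\},$$
and take $P$ from (T3). All the $a_i$ have the same residue. Hence $c_\beta\in O$, and the $\pi c_\beta$ are the values of $Y$.

The conditions $\partial^\alpha P(a_i)=f_{\sigma,\alpha}(a_i)$, for $(\sigma,\alpha,a_i)\in X$, are linear equations over $F$ in the $c_\beta$. They are independent by (H). Choose a maximal minor of largest absolute value, and let $J$ be its set of $\#X$ columns. Cramer's rule gives
$$c_\beta=b_\beta+\sum_{\gamma\notin J}b_{\beta\gamma}c_\gamma\qquad(\beta\in J),$$
with $b_\beta,b_{\beta\gamma}\in F$ and $|b_{\beta\gamma}|\le1$. Since all the $c_\beta$ lie in $O$, so do the $b_\beta$. Applying $\pi$, we see that $\#X$ of the values of $Y$ lie in the field generated over $\bar F$ by the others. The coordinates of $\pi a_1$ already lie in $\bar F$. ∎

Take $\pi=\operatorname{st}$. Then the left side in Lemma 2 is nonnegative by (Sch). With (V), this gives
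$$\operatorname{td}F\ \ge\ \operatorname{td}\bar F\ \ge\ \#X.\tag{1}$$
In particular, **(Sch) holds in $M$**.

## 5. A dimension function

To an evaluation $\xi=(\sigma,\alpha,a)$ in $M$ attach the form
$$\omega_\xi=df_{\sigma,\alpha}(a)-\sum_jf_{\sigma,\alpha+e_j}(a)\,da_j\ \in\Omega.$$
Write $\omega_X=(\omega_\xi)_{\xi\in X}$, and let $W$ be the span of all the forms $\omega_\xi$. For a finite tuple $b$, let $\dim b$ be the rank of $db$ modulo $W$. Call $b$ *independent* if $\dim b$ is its length. Put
$$\operatorname{cl}(b)=\{t\in M:dt\in\langle db\rangle+W\}.$$
This is a subfield closed under all the $f_{\sigma,\alpha}$. Appending elements of $\operatorname{cl}(b)$ to $b$ changes neither $\operatorname{cl}(b)$ nor $\dim b$.

**Lemma 3.** *Let $X$ be finite, and suppose that $\sum_{\xi\in X}c_\xi\omega_\xi\in\langle db\rangle$ with all $c_\xi\ne0$. Then some finite $X'\supseteq X$ satisfies $d\,\mathbb Q(X')\subseteq\langle db,\omega_{X'}\rangle$.*

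*Proof.* Let $\hat X$ be the set of all evaluations at the sites of $X$. Let $m$ be the total number of coordinates of these sites. It suffices to show that the differentials of these coordinates lie in $\langle db,\omega_{\hat X}\rangle$, for then any large enough finite $X'\subseteq\hat X$ works.

Suppose not. Then some derivation $D$ annihilates $db$ and $\omega_{\hat X}$, while $Da\neq0$ for some site $(\sigma,a)$ of $X$. Let $R$ be the vector space of finitely supported families $(\lambda_\xi)_{\xi\in\hat X}$ with $\sum\lambda_\xi\omega_\xi\in\langle db\rangle$. For finite $Y\subseteq\hat X$, (Sch) gives
$$\#Y\le\operatorname{td}\mathbb Q(Y)\le m+\dim\langle\omega_Y\rangle.$$
So $\omega_{\hat X}$ satisfies at most $m$ independent linear relations, and $R$ is finite-dimensional.

At each site $(\tau,v)$ of $X$ we have $Df_{\tau,\beta}(v)=\sum_jf_{\tau,\beta+e_j}(v)Dv_j$ for all $\beta$. Substituting this in the definition of $\mathcal L_D$ gives
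$$\mathcal L_D\,\omega_{(\tau,\alpha,v)}=\sum_j(Dv_j)\,\omega_{(\tau,\alpha+e_j,v)}.$$
Also $\mathcal L_D$ preserves $\langle db\rangle$, since $Db=0$.

Encode the coefficients of $\lambda\in R$ at the site $(\tau,v)$ as a polynomial $\Lambda(z)=\sum_\alpha\lambda_{(\tau,\alpha,v)}z^\alpha$. Applying $\mathcal L_D$ produces another element of $R$, in which $\Lambda$ is replaced by
$$\Lambda^D+\Big(\sum_j(Dv_j)z_j\Big)\Lambda.$$
Here $\Lambda^D$ is obtained by applying $D$ to the coefficients. At the site $(\sigma,a)$, this operation raises the degree of a nonzero $\Lambda$ by one. Starting from $(c_\xi)$, we get elements of $R$ of unbounded degree, a contradiction. ∎

**Lemma 4.** *The forms $\omega_\xi$ are linearly independent, and*
$$\operatorname{td}\mathbb Q(b,X)\ge\dim b+\#X\tag{2}$$
*for all finite $b$ and $X$. For each $b$, equality holds for some $X$. This $X$ can be chosen to contain any given finite set of evaluations whose points have coordinates in $\operatorname{cl}(b)$.*

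*Proof.* Given a nontrivial relation among the forms, Lemma 3 with $b$ empty gives $\operatorname{td}\mathbb Q(X')\le\dim\langle\omega_{X'}\rangle<\#X'$. This contradicts (Sch). So the forms are independent. Inequality (2) follows, because $db$ and $\omega_X$ lie in the span of $d\,\mathbb Q(b,X)$.

Apply Lemma 3 to each member of a basis of $\langle db\rangle\cap W$, and let $X$ be the union of the resulting sets. Then $\langle db\rangle\cap W\subseteq\langle\omega_X\rangle$, and so
$$\operatorname{td}\mathbb Q(b,X)=\dim\langle db,\omega_X\rangle=\dim b+\#X.$$

For the last assertion, first append the coordinates of the given points to $b$, and choose $X$ for this longer tuple. Then add the missing evaluations to $X$. Each raises the transcendence degree by at most one, so the upper bound $\dim b+\#X$ persists. ∎

## 6. Existential subsets of the line

We first put an existential statement in a normal form near a given solution.

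**Lemma 5.** *Let $\varphi(x)$ be $\exists y\,\psi(x,y)$ with $\psi$ quantifier-free, and suppose that $M\models\psi(a,b)$. Let $X$ be a finite set of evaluations containing those used to compute the terms of $\psi(a,b)$. Represent $X$ by a pattern $\Phi$ at $u_0$, and put $z=(a,\Phi(u_0))$. Then there is a set $V=\{g=0,\ h>0\}$ containing $z$, where $g$ and $h$ are tuples of rational polynomials, such that:*

1. *in every model of $T_S$, the formula $\exists u\in U\ (x,\Phi(u))\in V$ implies $\varphi(x)$;*
2. *every point of $V$ has transcendence degree at most $\operatorname{td}\mathbb Q(a,X)$;*
3. *if $a$ is independent and $G(x,u)=g(x,\Phi(u))$, then $\partial_uG(a,u_0)$ has a right inverse.*

*Proof.* Write the coordinates of $z$ as $(x,u,v)$, where $v$ stands for the values. Remove the subterms $f_{\sigma,\alpha}(\tau)$ of $\psi$, innermost first, as follows. If $\tau$ lies outside $B_\sigma$ at $(a,b)$, replace the subterm by $0$ and add the conjunct $\tau\notin B_\sigma$. Otherwise replace it by the appropriate $v_i$ and add the conjunct $\tau=u^i$. Now eliminate $\exists y$ by Tarski's theorem. This gives a semialgebraic set $V_0\ni z$, defined over $\mathbb Q$, with property 1.

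Take $g$ as in (D). For each polynomial $w$ in the description of $V_0$, put one polynomial in $h$. If $w(z)\ne0$, use whichever of $\pm w$ is positive at $z$. If $w(z)=0$, use $s^2$, with $s$ as in (D). Then $z\in V\subseteq V_0$. Also put in $h$ the square of a maximal minor of the Jacobian of $g$ that is nonzero at $z$. The gradients of the $g_i$ are then independent on $V$, which gives 2.

For 3, suppose that a linear combination of the rows of $\partial_uG(a,u_0)$ vanishes. Write it as $\lambda\,\partial_uG=0$. Differentiating $g(z)=0$ in $\Omega$ gives
$$\partial_xG\cdot da+\partial_uG\cdot du_0+\partial_vg\cdot\omega_X=0.$$
Multiply by $\lambda$. The forms $da,\omega_X$ are independent, so $\lambda\,\partial_xG=0$ and $\lambda\,\partial_vg=0$. By the chain rule, $\lambda$ annihilates the whole Jacobian of $g$ at $z$. Hence $\lambda=0$. ∎

For the rest of this section, $M$ is $\mathfrak c^+$-saturated, where $\mathfrak c=2^{\aleph_0}$. Let $a$ be a finite tuple.

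**Lemma 6.**

1. *For the valuation whose ring is the finite elements, the value group of $\operatorname{cl}(a)$ has rational rank at most $\dim a$.*
2. *The field $\operatorname{cl}(a)$ has at most $\mathfrak c$ elements. Hence every definable subset of $M$ contained in it is finite.*
3. *Every $t\in\operatorname{cl}(a)$ is the unique solution of an existential formula over $a$.*

*Proof.* For a finite tuple $b$ from $\operatorname{cl}(a)$, Lemma 4 gives a field $F=\mathbb Q(b,X)$ with $\operatorname{td}F\le\dim a+\#X$. By (1), $\operatorname{td}\bar F\ge\#X$. Now (V) gives assertion 1.

In particular, this value group $\Gamma$ is countable. For each $\gamma\in\Gamma$, choose $s_\gamma$ of value $\gamma$. Extend the partial map $x\mapsto\operatorname{st}(x/s_\gamma)$ to a $\mathbb Q$-linear map $\ell_\gamma:M\to\mathbb R$. If $x$ has value $\gamma$, then $\ell_\gamma(x)\ne0$. So $(\ell_\gamma)_\gamma$ maps $\operatorname{cl}(a)$ injectively into $\mathbb R^\Gamma$. With saturation, this gives assertion 2.

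For 3, write $dt=\sum\lambda_i\,da_i+\sum c_\xi\omega_\xi$. Let $z$ list $t$, $a$, and the points and values of the $\xi$. Expanding the $\omega_\xi$ gives a linear relation among the $dz_i$. Its coefficients are terms in the $\lambda_i$, the $c_\xi$ and the points. By (D), its coefficient vector is a linear combination of the gradients at $z$ of finitely many rational polynomials that vanish at $z$.

Fix these polynomials and the indices $(\sigma,\alpha)$. Quantify the preceding statement existentially over the points, in their boxes, and over all the scalars. This gives an existential formula over $a$ that holds of $t$ and has all its solutions in $\operatorname{cl}(a)$. By 2 it has finitely many solutions, say $k$, and $t$ is, say, the $j$-th. The formula "there are solutions $t_1<\dots<t_k$ with $y=t_j$" defines $t$. ∎

We shall use the following observation twice.

> $(*)$ Suppose that finitely many definable subsets of $M$ have their boundaries in $\operatorname{cl}(a)$. Then for each $t\in M$, some $s\in\operatorname{cl}(a)$ lies in exactly the same sets as $t$.

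Indeed, there are finitely many boundary points by Lemma 6. If $t$ is one of them, take $s=t$. Otherwise, by (T5), any point of the complementary interval containing $t$ lies in the same sets. That interval meets the field $\operatorname{cl}(a)$: take its midpoint, an endpoint $\pm1$, or $0$.

**Proposition 7.** *For every finite tuple $a$, the boundary of each set $E\subseteq M$ that is existentially definable over $a$ lies in $\operatorname{cl}(a)$. Every existential formula true of $a$ has witnesses in $\operatorname{cl}(a)$.*

*Proof.* **Step 1: every $t\in E\setminus\operatorname{cl}(a)$ is an interior point of $E$.**

By Lemma 6(3), we may replace $a$ by a maximal independent subtuple. Then $x_0=(a,t)$ is independent. Apply Lemma 5 to the formula defining $E$, at $x_0$, and let $L$ be a right inverse of $\partial_uG(x_0,u_0)$. By the continuity in (T2), there is $r>0$ such that
$$u\in U,\qquad h(x,\Phi(u))>0,\qquad\|\mathrm{Id}-\partial_uG(x,u)L\|<\tfrac12\tag{3}$$
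whenever $|x-x_0|\le r$ and $|u-u_0|\le r$. For $x$ close enough to $x_0$, we also have $2\|L\||G(x,u_0)|<r$. By (T4) and Lemma 5(1), the formula holds at all such $x$.

**Step 2: every $t\notin\operatorname{cl}(a)$ in the topological closure of $E$ belongs to $E$.**

We use induction on the number $q$ of existential quantifiers in a prenex definition of $E$, for all $a$ at once. By the induction hypothesis, Step 1 and $(*)$, any nonempty subset of $M$ defined over a tuple $c$ with fewer than $q$ existential quantifiers meets $\operatorname{cl}(c)$. Choosing witnesses one at a time, we get
$$\text{a true formula }\exists y_1\dots\exists y_q\,\psi(c,y),\ \psi\text{ quantifier-free, has witnesses in }\operatorname{cl}(c).\tag{4}$$
For $q=0$ this is vacuous.

Put $p=\dim a+1=\dim(a,t)$. For each $t'\in E$, choose witnesses in $\operatorname{cl}(a,t')$. By Lemma 4, the evaluations they use lie in a set $X$ with $\operatorname{td}\mathbb Q(a,t',X)\le p+\#X$. Apply Lemma 5 to this $X$. We find that $E$ is a union of first projections of sets
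$$Z=\{(t',u):u\in U,\ (a,t',\Phi(u))\in V\},$$
where every point of $V$ has transcendence degree at most $p+n$, and $n$ is the number of evaluations in $\Phi$. There are only countably many pairs $(\Phi,V)$, so by saturation finitely many suffice. Thus $t$ is in the closure of the projection of one such $Z$. By (T6), some point $(t,b)$ is in the closure of $Z$.

Let $K=\operatorname{cl}(a,t,b)$, let $O$ be its convex hull, and identify $K$ with its image under the residue map $\pi$. By saturation, there is $(t',u)\in Z$ whose distance from $(t,b)$ is less than every positive element of $K$. Put $F=\mathbb Q(a,t',\Phi(u))$. Then $\operatorname{td}F\le p+n$, and
$$\pi(a,t',\Phi(u))=(a,t,\Phi(b)).$$

Apply Lemma 2 to the $n$ evaluations of $\Phi$ at $u$. The resulting set $Y$ has its points and values in $K$, so it is also a set of evaluations in $M$. Since $\bar F$ contains $a$ and $t$, inequality (2) gives
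$$p\ \le\ \operatorname{td}\mathbb Q(a,t,Y)-\#Y\ \le\ \operatorname{td}\bar F(Y)-\#Y\ \le\ \operatorname{td}\bar F-n.$$
Hence $\operatorname{td}\bar F\ge\operatorname{td}F$. By (V), $\pi$ restricts to an embedding of the ordered field $F$. It therefore preserves membership in the semialgebraic sets $U$ and $V$. So $(t,b)\in Z$, and $t\in E$.

Steps 1 and 2 prove the first assertion, and (4) is the second. ∎

## 7. Proofs of Theorems C and A

*Proof of Theorem C.* Let $M$ and $N$ be $\mathfrak c^+$-saturated models of $T_S$. For finite tuples $a$ in $M$ and $a'$ in $N$, write $a\sim a'$ if they satisfy the same existential formulas. It suffices to show that $\sim$ is a back-and-forth system, since then $M\equiv N$.

**The empty tuples are related.** We show that $M$, and likewise $N$, satisfies the same existential sentences as $\mathbb R$.

An existential sentence true in $M$ holds in the substructure $\operatorname{cl}(\emptyset)$, by Proposition 7. By Lemma 6(1), the valuation on $\operatorname{cl}(\emptyset)$ is trivial. So $\operatorname{st}$ embeds this substructure in $\mathbb R$, and the sentence holds in $\mathbb R$.

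Conversely, take an existential sentence true in $\mathbb R$. Apply Lemma 5 to the model $\mathbb R$, with $a$ empty. As in Step 1, we get $u_0,L,r$ such that (3) holds on the cube $|u-u_0|\le r$, and $2\|L\||G(u_0)|<r$. By compactness of the cube, these conditions survive small changes of $u_0,L,r$. So we may take all three rational. The conditions then hold in $M$, as one sees by taking standard parts in the strict inequalities. By (T4) and Lemma 5(1), the sentence holds in $M$.

**Extension.** Let $a\sim a'$ and $t\in M$. We need $t'\in N$ with $(a,t)\sim(a',t')$. By saturation of $N$, it suffices to match the truth values of finitely many existential formulas $\varphi_i(a,t)$.

By Proposition 7 and $(*)$, some $s\in\operatorname{cl}(a)$ gives these formulas the same truth values as $t$. By Lemma 6(3), $s$ is the unique solution of an existential formula $\theta(a,y)$. Since $a\sim a'$, some $s'\in N$ satisfies $\theta(a',y)$ together with every $\varphi_i(a',y)$ for which $\varphi_i(a,s)$ holds. Conversely, suppose that $\varphi_i(a',s')$ holds. Then $\exists y(\theta\wedge\varphi_i)$ holds of $a'$, hence of $a$, and so $\varphi_i(a,s)$ holds. Thus $s'$ matches all the truth values. The other direction of the back-and-forth is symmetric. ∎

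*Proof of Theorem A.* Let $S$ be a generic family in $\mathcal C$. By Proposition 1 and Theorem C, $T_S$ is complete. If $S$ is computable, then $T_S$ is computably enumerable. We decide a sentence by searching for a proof of it or of its negation. Since $\mathbb R_S$ is a reduct of a model of $T_S$, this decides $\operatorname{Th}(\mathbb R_S)$.

Conversely, the statement $\partial^\alpha S_\sigma(B)\subseteq I$ can be written effectively as a sentence about $\mathbb R_S$. So if the theory is decidable, then $S$ is computable. ∎

## 8. Proof of Theorem B

Write $\Phi^S$ to show which family is used in a pattern. A *requirement* consists of:

- a pattern $\Phi$ with $m$ variables and $n\ge1$ evaluations;
- a compact rational box $Q\subseteq U$;
- a rational polynomial $q$ whose zero set in $\mathbb R^{m+n}$ has dimension less than $n$.

A family $S$ *meets* the requirement if $q\circ\Phi^S$ has no zero in $Q$. By Tarski's theorem, the requirements can be listed computably.

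A family that meets every requirement satisfies (Sch). Indeed, suppose that $\operatorname{td}\mathbb Q(\Phi^S(u))<n$ for some $u\in U$. Take a small box $Q$ around $u$, and let $q$ be the sum of the squares of generators of $I(\Phi^S(u))$. This is a requirement that is not met.

A *perturbation* is a family $P$ of polynomials $P_\sigma=\sum_\beta c_{\sigma\beta}x^\beta$, all but finitely many of which are zero. Put
$$\|P\|=\sum_{\sigma,\beta}|c_{\sigma\beta}|\prod_j(\rho_j(\sigma)+1)^{\beta_j}.$$
Cauchy's estimates give $|\partial^\alpha P_\sigma|\le\alpha!\,\|P\|$ on $B_\sigma$.

**Lemma 8.** *For any family $S$ and any requirement, there is a finite-dimensional space $E$ of perturbations containing arbitrarily small rational $P$ such that $S+P$ meets the requirement.*

*Proof.* Let $E$ consist of the perturbations supported on the indices occurring in $\Phi$, with degrees below a large bound. By (H), the map $(u,P)\mapsto\Phi^{S+P}(u)$ is a submersion $U\times E\to\mathbb R^{m+n}$. The zero set of $q$ is a finite union of manifolds of codimension greater than $m$. Its preimage is therefore a finite union of manifolds of dimension less than $\dim E$, and projects to a null set in $E$. So the $P$ for which $S+P$ meets the requirement are dense in $E$. They form an open set because $Q$ is compact. ∎

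Now let $S$ and $\varepsilon$ be as in Theorem B. At stage $k\ge1$, take the $k$-th requirement $(\Phi,Q,q)$. Search for a rational perturbation $P_k$ and a rational $\eta_k>0$ such that:

1. $\|P_k\|\le2^{-k}\min(1,\eta_1,\dots,\eta_{k-1})$;
2. $\alpha!\,\|P_k\|\le2^{-k-1}\varepsilon(\sigma,\alpha)$ for the finitely many $(\sigma,\alpha)$ with $\partial^\alpha P_{k,\sigma}\ne0$;
3. $q\big(\Phi^{S+P_1+\dots+P_k}(u)+(0,w)\big)\neq0$ for all $u\in Q$ and all $w\in\mathbb R^n$ with $|w_i|\le\alpha_i!\,\eta_k$.

Such a pair exists by Lemma 8 and compactness. Conditions 1 and 2 are decidable. Condition 3 says that a computable continuous function has no zero on a compact rational box, which can be verified when true. So a dovetailed search terminates.

Put $H=\sum_kP_k$ and $S'=S+H$. By condition 1, each $H_\sigma$ converges uniformly, at a known rate, on the complex polydisc with radii $\rho_j(\sigma)+1$. By Cauchy's estimates, $H_\sigma$ is analytic and computably $C^\infty$ near $B_\sigma$, uniformly in $\sigma$. Hence $S'$ is a computable family in $\mathcal C$, and an algorithm for it has been obtained effectively from those for $S$ and $\varepsilon$.

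Condition 2 gives $|\partial^\alpha H_\sigma|\le\varepsilon(\sigma,\alpha)/2$ on $B_\sigma$. Condition 1 gives $\sum_{l>k}\|P_l\|\le\eta_k$, so by condition 3 the family $S'$ meets the $k$-th requirement. Thus $S'$ satisfies (Sch), and it is generic by Proposition 1. ∎
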